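\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\overline{M}}
\newcommand{\ov}{\overline}
\newcommand{\til}{\widetilde}
\newcommand{\dra}{\dashrightarrow}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Exc}{Exc}

\begin{document}

\title[Constructions and contractions of $T_{d,n}$]{Inductive constructions and contractions of the spaces of pointed trees of projective spaces}
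\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Gibney and Krashen built their space $T_{d,n+1}$ of pointed trees of projective spaces by blowing up one particular $\bP^d$-bundle over $T_{d,n}$ in $n-1$ stages. We find all constructions of this kind. We list the smooth projective varieties through which $T_{d,n+1}\to T_{d,n}$ factors birationally, and show that the morphisms between them are compositions of blowups along explicit smooth centers. The projective bundles on the list are indexed by intersecting families of sets. For $d\ge2$ the least possible number of stages is $\lceil n/2\rceil$. A construction starting from a product, like Keel's for $\M_{0,n}$, exists exactly when $d\le2$. We also express the nef, semiample, base point free and very ample classes on $T_{d,n}$, and hence all of its contractions, in terms of those of $\M_{0,n+1}$. This leads to a product formula for the nef cone of the Fulton--MacPherson space $X[n]$ whenever the cone of curves of $X$ is spanned by lines.
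\end{abstract}

\maketitle

\section{Introduction}

All varieties are irreducible and defined over an algebraically closed field $k$ of any characteristic. Throughout, $d\ge1$, $n\ge2$, $V=k^d$ and $N=\{1,\dots,n\}$. Projective spaces parametrize lines.

Configurations of $n$ distinct labeled points of $V$, taken up to translation and rescaling, form a variety $TH_{d,n}$. Chen, Gibney and Krashen \cite{CGK} gave it a smooth projective compactification $T_{d,n}$, with $T_{1,n}\cong\M_{0,n+1}$. Their main theorem \cite[Theorem 3.3.1]{CGK} factors the map
\[\pi:T_{d,n+1}\longrightarrow T_{d,n}\]
which forgets the last point into $n-1$ blowups along smooth centers and a $\bP^d$-bundle. They deduce from it the Chow groups, the motive and the Poincar\'e polynomial. For $d=1$, Keel \cite{Keel} had given a different factorization, in which the bundle is trivial. It is natural to ask which bundles can be used, how many stages are needed, and whether Keel's construction has an analog for $d>1$. We answer these questions by determining every factorization of $\pi$ into smooth blowups.

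Several other blowup constructions are known. The theory of wonderful compactifications allows the centers to be reordered \cite{Li}. Gallardo and Routis \cite{GR} construct $T_{d,n}$ and its weighted variants from $\bP(V^N/V)$, and a toric one among these is used in \cite{GGGR} to show that $T_{d,n}$ is not a Mori dream space for $n\ge9$. Models which dominate this projective space never contract the root component of a tree. In the notation below they can account only for the case $\cU=\{N\}$. For $d=1$ many more contractions are known, through the work of Hassett \cite{Has} and Smyth \cite{Smy}, and combinatorial data much like ours govern the complete quotients by $SL_2$ studied in \cite{BS}. Our main interest is in $d\ge2$.

Two of our tools come from elsewhere. The local models of Section \ref{fibers} are versions, over a base of higher dimension, of the joins of projective spaces introduced by Mustafin (see \cite{CHSW}). In Section \ref{amplesec} we pull back sections along a rational map and use a group action to move its indeterminacy locus. Coskun, Harris and Starr \cite{CHS} used this device for spaces of stable maps, which include $\bP^1[n]$. The resulting reduction to $\M_{0,n+1}$ is in the spirit of \cite{GKM}.

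\subsection{Summary of Results}\ \medskip

\noindent\textit{Inductive constructions}

Theorem \ref{main} lists all smooth projective varieties through which $\pi$ factors birationally, and describes the blowups relating them. For projective bundles it reads as follows.

\begin{theorem*}[\ref{main}]
Birational morphisms over $T_{d,n}$ from $T_{d,n+1}$ to a projective bundle correspond bijectively to nonempty, upward closed families $\cU$ of pairwise intersecting subsets of $N$, each with at least two elements. Every such morphism is a composition of blowups along smooth centers.
\end{theorem*}

The theorem of \cite{CGK} is the case $\cU=\{N\}$. Keel's construction is the case $d=1$, $\cU=\{S: 1,2\in S\}$. The number of families $\cU$ grows doubly exponentially with $n$.

\bigskip
\noindent\textit{Shortest constructions and trivial bundles}

Call a blowup along a smooth center, possibly with several components of different dimensions, a \emph{stage}. For $d\ge2$ one can reach $T_{d,n+1}$ from a projective bundle over $T_{d,n}$ in $\lceil n/2\rceil$ stages, $S_n$-equivariantly, and no smaller number is possible (Theorem \ref{shortest}). One can start from a product of $T_{d,n}$ with a smooth variety if and only if $d\le2$. In particular, $T_{2,n}$ is an iterated blowup of $(\bP^1)^{2n-3}$ along smooth centers (Theorem \ref{keel}).

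\bigskip
\noindent\textit{Ample divisors and arbitrary contractions}

A simplicial cone of ample classes was found in \cite[Theorem 3.5.1]{CGK}. For $d\ge2$ we prove
\[\Nef(T_{d,n})\cong\Nef(\M_{0,n+1})\times\R_{\ge0}^{\binom n2},\]
with corresponding statements for semiample, base point free and very ample classes (Theorem \ref{ample}). A contraction of $T_{d,n}$ is therefore given by a contraction of $\M_{0,n+1}$ and a graph on $N$ (Corollary \ref{allcontr}). We decide the smoothness of the target only for contractions over a forgetful map.

\bigskip
\noindent\textit{Fulton--MacPherson spaces}

If $X\subset\bP^r$ is smooth of dimension $d\ge2$ and lines span its closed cone of curves, then
\[\Nef(X[n])\cong\Nef(X)^n\times\Nef(T_{d,n})\]
(Theorem \ref{fm}). This applies to projective spaces, flag varieties, del Pezzo surfaces of degrees $3$ to $7$, and varieties of Picard number one containing a line.

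\section{The fibers of $T_{d,n+1}\to T_{d,n}$}\label{fibers}

In this section we describe $\pi$ in coordinates near a fiber. We write $T=T_{d,n}$, $T^+=T_{d,n+1}$, and $S^+=S\cup\{n+1\}$ for $S\subseteq N$.

\subsection{Screens and trees}

We use the following facts from \cite[Sections 1, 3 and 6]{CGK} and \cite{FM}.

\begin{enumerate}
\item[(F1)] The smooth variety $T$ is the closure of $TH_{d,n}$ in $\prod_{|S|\ge2}\bP(V^S/V)$. The component of a point in $\bP(V^S/V)$ is its \emph{screen} for $S$. The map $\pi$ discards the screens for the sets $S^+$. We write $\eta_S$ for the pullback of the hyperplane class of $\bP(V^S/V)$.
\item[(F2)] The boundary is a simple normal crossings divisor with components $T(S)\cong T_{d,|S|}\times T_{d,n-|S|+1}$, for $S\subsetneq N$, $|S|\ge2$. Several components meet exactly when their index sets are \emph{nested}, that is, pairwise disjoint or comparable.
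\item[(F3)] The projection $V^N/V\to V^S/V$ induces a map $\cO(-\eta_N)\to\cO(-\eta_S)$ whose divisor of zeros is $\sum_{S\subseteq R\subsetneq N}T(R)$.
\item[(F4)] For $d\ge2$ the $\eta_S$ form a basis of $\Pic T$. For $d=1$ those with $|S|=2$ vanish and the others form a basis.
\end{enumerate}
In the notation of \cite{CGK}, $\eta_S=-\sum_{R\supseteq S}\delta_R$. The opposite sign is printed in \cite[Theorem 3.5.1]{CGK}, but ours is the one which makes $\eta_S$ nef, as one sees on $T_{d,2}=\bP^{d-1}$.

A \emph{tree} $\tau$ is a nested family of nonempty subsets of $N$ which contains $N$ and all singletons. Its members are \emph{vertices}. The singletons are \emph{leaves} and the other vertices are \emph{inner}. The maximal vertices properly contained in $v$ are its \emph{daughters}, and each is joined by an edge to its \emph{parent} $v$. We write $\ov S$ for the smallest vertex containing $S$, and call $\ov{v\cup w}$ the \emph{join} of $v$ and $w$.

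The tree of a point $b\in T$ has as inner vertices $N$ and the sets $S$ with $b\in T(S)$. By (F3), the daughters of $v$ are the classes of indices whose points coincide in the screen for $v$. We fix a line in $V$. It gives an embedding $T_{1,n}\subseteq T$ compatible with screens, and every tree is the tree of a point of $T_{1,n}$.

\subsection{Local models}

Fix $b\in T$ with tree $\tau$, and an affine neighborhood $B$ of $b$ which we shrink as needed. For each inner vertex $v\ne N$, let $t_v$ be an equation of $T(v)$ on $B$. For leaves put $t_v=0$. Set
\[r_v=\prod_{w\in\tau,\ v\subseteq w\subsetneq N}t_w .\]
A generator of $\cO(-\eta_N)$ is represented by morphisms $x_1,\dots,x_n:B\to V$. By (F3), the class of $(x_i)_{i\in S}$ in $V^S/V$ is $r_{\ov S}$ times a nowhere vanishing vector.

Put $P_v=B\times\bP(k\oplus V)$ if $v$ is inner, and $P_v=B\times\bP(0\oplus V)$ if $v$ is a leaf. Let $x\in V$ be the position of the last point. Define a rational map $\rho_v$ from $\pi^{-1}(B)$ to $P_v$ by
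\[\rho_v=[r_v:x-x_i],\qquad i\in v .\]
Another choice of $i$ changes $\rho_v$ by a translation which is regular on $B$. The screen for $S^+$ is the composition of $\rho_{\ov S}$ with a fiberwise linear embedding. So by (F1) the $\rho_v$ are morphisms, they embed $\pi^{-1}(B)$ in the fiber product of the $P_v$ over $B$, and
\begin{equation}\label{etaloc}
\cO(\eta_{S^+})\cong\rho_{\ov S}^*\,\cO(1)\quad\text{on }\pi^{-1}(B).
\end{equation}
For a set $M$ of vertices, let $Y_M$ be the image of $\pi^{-1}(B)$ in the fiber product of the $P_v$, $v\in M$. When $d=1$ the leaves contribute nothing, and \emph{we then require that $M$ contain no leaves}.

Let $w$ be a daughter of $v$, and use the same index $i\in w$ for both. The rational map $P_v\dra P_w$ is $[z_0:z]\mapsto[t_wz_0:z]$, with base scheme
\[Z_{vw}=\{t_w=0,\ z=0\}\subset P_v .\]
If $w$ is inner, the inverse map is $[z_0:z]\mapsto[z_0:t_wz]$, with base scheme
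\[Z_{wv}=\{t_w=0,\ z_0=0\}\subset P_w .\]
Over $b$, the first scheme is a point $p_w$ of the affine space $\{z_0\neq0\}$, and the second is the hyperplane at infinity. Distinct daughters of $v$ give distinct points $p_w$. Hence the schemes $Z_{vw}$ attached to the different neighbors $w$ of $v$ are disjoint.

\begin{lemma}\label{propagate}
Let $v$ be an inner vertex and $v'$ another vertex. On the path between them, let $w$ be the neighbor of $v$ and $w'$ the neighbor of $v'$. Then $P_v\dra P_{v'}$ is regular at the points over $b$ outside $Z_{vw}$. On these points it is the projection from $p_w$ if $v'\subset v$, and it is constant otherwise. If $v'$ is inner, it takes these points into $Z_{v'w'}$.
\end{lemma}

\begin{proof}
If $v'\subset v$, take $i\in v'$. The map is $[z_0:z]\mapsto[(r_{v'}/r_v)z_0:z]$, and $r_{v'}/r_v$ vanishes at $b$.

Otherwise the join $u$ of $v$ and $v'$ properly contains $v$. With $i\in v$ and $j\in v'$, the map is
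\[[z_0:z]\longmapsto\Big[\frac{r_{v'}}{r_u}z_0\ :\ \frac{r_v}{r_u}z+\frac{x_i-x_j}{r_u}z_0\Big],\]
and $r_v/r_u$ vanishes at $b$. If $v'=u$, the points over $b$ with $z_0\ne0$ go to $p_{w'}$. If $v'\neq u$, then $r_{v'}/r_u$ vanishes at $b$ and $(x_i-x_j)/r_u$ does not, so they go to a single point at infinity.
\end{proof}

\begin{defn}
A set $M$ of vertices is \emph{regular} if it is closed under joins and its set $M^0$ of inner vertices is nonempty and connected in $\tau$.
\end{defn}

\begin{proposition}\label{local}
If $M$ is regular, then $Y_M$ is smooth. If $M'=M\cup\{w\}$ is also regular, with $w\notin M$, then $Y_{M'}\to Y_M$ is the blowup along a smooth center of codimension at least $2$. As a variety over $B$, the center is
\begin{enumerate}
\item $B$, if $w$ is a leaf;
\item $\{t_v=0\}\times\bP(V)$, if $w$ is the parent of a vertex $v\in M^0$;
\item $\{t_w=0\}$, if $w$ is an inner daughter of a vertex of $M^0$ and contains no leaf of $M$;
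\item $\{t_w=0\}\times\bP(V)$, if $w$ is an inner daughter of a vertex of $M^0$ and contains a leaf of $M$.
\end{enumerate}
\end{proposition}

\begin{proof}
A regular set can be built from a single inner vertex through regular sets, by adding the inner vertices one at a time and then the leaves. Since $P_v$ is smooth, it suffices to prove the assertion on blowups.

Let $v$ be the vertex of $M^0$ nearest to $w$, and let $\beta$ be the connected component of $\tau\setminus\{v\}$ containing $w$. It contains no vertex of $M^0$. The variety $Y_{M'}$ is the closure of the graph of $Y_M\dra P_w$. So it is the blowup of $Y_M$ along the preimage of the base scheme $Z$ of $P_v\dra P_w$. By Lemma \ref{propagate}, the maps $P_v\dra P_{v'}$ with $v'\notin\beta$ are regular along the fiber of $Z$ over $b$. After shrinking $B$ they are regular along $Z$. Over a neighborhood of $Z$ we may therefore replace $M$ by $\{v\}\cup(M\cap\beta)$.

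Suppose $w$ is a leaf. The join of $v$ and $w$ lies in $M^0$, so it equals $v$, and $Z$ is the section $\{z=0\}$. No leaf of $M$ lies in $\beta$, since its join with $w$ would be a vertex of $M^0$ in $\beta$. This gives (1).

If $w$ is inner, it is a neighbor of $v$ and $Z=Z_{vw}$. If $w$ is the parent of $v$, then $v$ is the largest vertex of $M$. So $M\cap\beta=\emptyset$, which gives (2). If $w$ is a daughter of $v$, closure under joins shows that $M\cap\beta$ is empty or a single leaf. The first case gives (3). In the second, $Y_M$ agrees near $Z$ with the blowup of $P_v$ along the section $\{z=0\}$. The preimage of $Z$ is cut out by $t_w$ on the exceptional divisor $B\times\bP(V)$, which gives (4).

The four codimensions are $d$, $2$, $d+1$ and $2$, and (1) occurs only if $d\ge2$.
\end{proof}

\subsection{Components and curves in a fiber}\label{curves}

Build $\pi^{-1}(B)$ from $P_N$ by adding the inner vertices in decreasing order and then the leaves. Each step of type (3) adds one $\bP^d$ to the fiber over $b$, and steps of type (1) add no component. Thus $\pi^{-1}(b)$ has one component $X_v$ for each inner vertex $v$. By Lemma \ref{propagate}, $\rho_v$ exhibits $X_v$ as the blowup of $\bP^d$ at the points $p_w$. Let $X_v^\circ$ be the part lying over the affine space with these points removed. It meets no other component.

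The tree of a point of $X_v^\circ$ is obtained by attaching the leaf $n+1$ to $v$. The boundary divisors of $T^+$ through this point are therefore indexed by the inner vertices $S\ne N$ of $\tau$. They are $T^+(S^+)$ if $v\subseteq S$, and $T^+(S)$ otherwise. The choice depends only on the side of the edge above $S$ on which $v$ lies. This proves the following.

\begin{lemma}\label{sides}
A boundary divisor of $T^+$ which meets $X_v^\circ$ contains $X_v$. If $v$ lies on the path between inner vertices $v'$ and $v''$, the divisor also contains $X_{v'}$ or $X_{v''}$. \qed
\end{lemma}

Now take $b\in T_{1,n}$. For an inner vertex $v$ the points $p_w$ are collinear, and we let $C_v\subseteq X_v$ be the proper transform of the line through them. For a leaf $v$, when $d\ge2$, we let $C_v$ be a line in the exceptional divisor over $p_v$. By Lemma \ref{propagate},
\begin{equation}\label{dual}
\rho_v\text{ has degree $1$ on }C_v,\qquad \rho_{v'}\text{ is constant on $C_v$ for }v'\ne v .
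\end{equation}

\section{Classification of the Inductive Constructions}

A \emph{contraction} is a morphism $\phi$ of normal projective varieties with $\phi_*\cO=\cO$. The general facts we need are collected in the Appendix. A \emph{model} is a birational contraction $T^+\to Y$ through which $\pi$ factors, taken up to isomorphism under $T^+$. A model $Y'$ \emph{dominates} $Y$ if $T^+\to Y$ factors through $Y'$.

\subsection{The smooth models}

\begin{defn}
An \emph{admissible triple} $(\cU,\cV,I)$ consists of nonempty upward closed families $\cU\subseteq\cV$ of subsets of $N$ with at least two elements, and a subset $I\subseteq N$, such that
\begin{enumerate}
\item every member of $\cU$ meets every member of $\cV$;
\item every member of $\cU$ contains $I$;
\item every two-element subset of $I$ belongs to $\cV$.
\end{enumerate}
If $d=1$ we require $I=\emptyset$.
\end{defn}

\begin{theorem}\label{main}
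To each admissible triple is attached a smooth model $Y(\cU,\cV,I)$, and the following hold.
\begin{enumerate}
\item \label{order} $Y(\cU',\cV',I')$ dominates $Y(\cU,\cV,I)$ if and only if $\cU'\subseteq\cU$, $\cV'\supseteq\cV$ and $I'\supseteq I$. In particular, these models are distinct.
\item \label{moves} Each of the following \emph{moves} from one admissible triple to another is a blowup along a smooth center.
\begin{center}\smallskip
\begin{tabular}{l|l|c}
move & center & codimension\\ \hline
remove $S$ from $\cU$ & $T(S)\times\bP^{d-1}$ & $2$\\
add $S$ to $\cV$, with $S\cap I=\emptyset$ & $T(S)$ & $d+1$\\
add $S$ to $\cV$, with $S\cap I\ne\emptyset$ & $T(S)\times\bP^{d-1}$ & $2$\\
add $i$ to $I$ & $T$ & $d$
\end{tabular}\smallskip
\end{center}
\item \label{complete} If $d\ne2$, there are no other smooth models. If $d=2$, the others are the $\binom n2$ models $Q_{ij}=T\times\bP^1\times\bP^1$ given by the screens for $\{i\}^+$ and $\{j\}^+$.
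\item \label{factor} Whenever one smooth model dominates another, the morphism between them is a composition of blowups along smooth centers.
\item \label{bundles} The models which are projective bundles over $T$ are exactly the varieties $P(\cU)=Y(\cU,\cU,\emptyset)$.
\end{enumerate}
\end{theorem}

\begin{example}
The variety $T^+$ itself has $\cU=\{N\}$, $\cV=\{S:|S|\ge2\}$, and $I=N$ if $d\geq 2$. The tower of \cite{CGK} passes through the models
\[F^i_{d,n}=Y(\{N\},\{S:|S|>n-i\},\emptyset),\qquad 1\le i\le n-1 .\]
For $n=2,3,4$ there are $1$, $8$ and $76$ models $P(\cU)$. For $n\ge3$ and $s=\lfloor n/2\rfloor+1$ there are at least $2^{\binom ns}$, since $\cU$ may consist of all sets with more than $s$ elements together with any family of $s$-element sets.
\end{example}

We first describe all contractions over $T$. We then construct the models $Y(\cU,\cV,I)$, and finally show that the list is complete.

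\subsection{Contractions over $T_{d,n}$}

Let $g$ be an integer valued function on the nonempty subsets of $N$, vanishing on singletons if $d=1$. Define integers $c_S$ and a class $L_g$ by
\[g(S)=\sum_{\emptyset\ne R\subseteq S}c_R,\qquad L_g=\sum_{\emptyset\neq S\subseteq N}c_S\,\eta_{S^+}.\]
By (F4), every class on $T^+$ is the sum of some $L_g$ and a pullback from $T$. For a vertex $v$ of a tree $\tau$, put
\[m_v=\sum_{\ov S=v}c_S=g(v)-\sum_{w\text{ a daughter of }v}g(w),\qquad M_\tau(g)=\{v:m_v>0\}.\]
Call $g$ \emph{superadditive} if $g\ge0$ and $g(A\cup A')\ge g(A)+g(A')$ for disjoint $A,A'$. This is equivalent to $m_v\ge0$ for all vertices of all trees.

\begin{proposition}\label{relcone}
The class $L_g$ is $\pi$-nef if and only if $g$ is superadditive. In that case it is generated by sections locally on $T$, and defines a contraction $\phi_g:T^+\to Y_g$ over $T$. Over a neighborhood $B$ of a point with tree $\tau$, this is the Stein factorization of $\pi^{-1}(B)\to Y_{M_\tau(g)}$.

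Every contraction of $T^+$ over $T$ is of this form. Moreover, $\phi_g$ factors through $\phi_{g'}$ if and only if $M_\tau(g)\subseteq M_\tau(g')$ for all $\tau$.
\end{proposition}

\begin{proof}
By \eqref{etaloc}, $\cO(L_g)\cong\bigotimes_v\rho_v^*\cO(m_v)$ over $B$. Hence $L_g\cdot C_v=m_v$ by \eqref{dual}, so $\pi$-nefness implies superadditivity. Conversely, if all $m_v\ge0$, this line bundle is pulled back from one on $Y_{M_\tau(g)}$ which is very ample over $B$. This proves the first paragraph of the statement.

Given a contraction over $T$, write the pullback of an ample class as $L_g$ plus a class from $T$. The contraction and $\phi_g$ contract the same curves, so they agree. Finally, a curve in $\pi^{-1}(b)$ is contracted by $\phi_g$ exactly when $\rho_v$ is constant on it for all $v\in M_\tau(g)$. The last assertion now follows from \eqref{dual} and Lemma \ref{app}(1).
\end{proof}

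\subsection{Construction of the models}

\begin{proof}[Proof of Theorem \ref{main}, parts \ref{order} and \ref{moves}]
Let $\cW$ be a nonempty upward closed family of nonempty, pairwise intersecting subsets of $N$. The vertices of $\tau$ which belong to $\cW$ form a chain descending from $N$. Let $u_\tau(\cW)$ be the smallest. For the indicator function $1_\cW$ we have $m_v=1$ at this vertex and $m_v=0$ at all others.

Let $(\cU,\cV,I)$ be admissible. For $S\in\cV$, the family $\cW_S=\cU\cup\{R:R\supseteq S\}$ is of the kind just considered. Define
\[g(R)=|R\cap I|+\sum_{S\in\cV}1_{\cW_S}(R),\qquad Y(\cU,\cV,I)=Y_g .\]
Each vertex $u_\tau(\cW_S)$ belongs to $\cV$ and is contained in $u_\tau(\cU)$. Conversely, a vertex $v$ with these two properties equals $u_\tau(\cW_v)$. Therefore
\begin{equation}\label{Mtriple}
M_\tau(g)=\{v\in\tau\cap\cV: v\subseteq u_\tau(\cU)\}\ \cup\ \{\{i\}:i\in I\}.
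\end{equation}
The first set on the right is nonempty, and it is connected because $\cV$ is upward closed. The union is closed under joins by conditions (2) and (3) of admissibility. So $Y_{M_\tau(g)}$ is smooth by Proposition \ref{local}. It is birational to $\pi^{-1}(B)$, and hence equals the Stein factorization. Thus $Y(\cU,\cV,I)$ is a smooth model.

For $S\subsetneq N$ with $|S|\ge2$, let $\tau_S$ be the tree with inner vertices $S$ and $N$. By \eqref{Mtriple}, $S\in M_{\tau_S}$ if and only if $S\in\cV$, and $N\in M_{\tau_S}$ if and only if $S\notin\cU$. Part \ref{order} follows from this, \eqref{Mtriple} and Proposition \ref{relcone}.

Adding $i$ to $I$ adds the leaf $\{i\}$ to every $M_\tau$. A move involving a set $S$ changes $M_\tau$ only if $S\in\tau$, so assume this.

Suppose $S$ is added to $\cV$. Then $S$ meets $u_\tau(\cU)$. It does not contain this vertex, since it was not in $\cV$ before. So $S\subsetneq u_\tau(\cU)$, and the move adds the vertex $S$ to $M_\tau$.

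Suppose $S$ is removed from $\cU$. Then $S$ was minimal in $\cU$, so $u_\tau(\cU)$ changes from $S$ to its parent. Every member of $\cV$ meets $S$, so the parent is the only vertex added to $M_\tau$.

By Proposition \ref{local}, each move is therefore a blowup along a smooth center locally on $T$. The center is the image of the exceptional locus, so these blowups glue. The identifications of the center in Proposition \ref{local} glue as well, because our coordinate changes act on $V$ by translations and scalars, and thus trivially on $\bP(V)$. This proves part \ref{moves}.
\end{proof}

\begin{remark}
The classes $L_g$ are defined over the prime field. Hence so are these models, the morphisms between them and the centers.
\end{remark}

\subsection{Completeness of the list}

\begin{proof}[Proof of Theorem \ref{main}, part \ref{complete}]
Let $Y_g$ be a smooth model. By Lemma \ref{app}(2), the exceptional locus $\Exc$ of $\phi_g$ is the union of the contracted curves and has pure codimension one. Put
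\[I=\{i:g(\{i\})>0\},\qquad g_0(S)=g(S)-\sum_{i\in S}g(\{i\}).\]
The function $g_0$ is superadditive, and hence monotone. For a vertex $v$ of any tree,
\begin{equation}\label{g0}
g_0(v)=\sum_{w\subseteq v,\ w\text{ inner}}m_w .
\end{equation}

\emph{Case 1: $g_0(N)=0$.} Every $M_\tau(g)$ consists of the leaves in $I$, so $\phi_g$ is the Stein factorization of $T^+\to T\times\bP(V)^I$. It is birational exactly when $|I|\ge2$, which entails $d\ge 2$. A point of $TH_{d,n+1}$ then lies on a contracted curve if and only if $x$ and the points $x_i$, $i\in I$, are collinear. This locus is nonempty of codimension $(|I|-1)(d-1)$. Hence $|I|=d=2$, and $Y_g=Q_{ij}$ with $I=\{i,j\}$.

\emph{Case 2: $g_0(N)>0$.} Over $TH_{d,n}$ we have $N\in M_\tau(g)$, and there $\rho_N$ is an isomorphism away from the divisors $T^+(\{i\}^+)$. So $\Exc$ lies in the boundary of $T^+$. By purity it is a union of boundary divisors.

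We claim that $M=M_\tau(g)$ is regular for every $\tau$. Choose $b\in T_{1,n}$ with tree $\tau$. Let $v\notin M$ be inner. The curve $C_v$ is contracted and meets $X_v^\circ$. By Lemma \ref{sides}, $X_v$ is therefore contained in an exceptional boundary divisor. On the other hand, if $\phi_g$ is generically finite on a component $X_u$, then a general point of $X_u$ lies on no contracted curve, so $X_u\not\subseteq\Exc$. This applies in particular to every $u\in M^0$.

It now follows from Lemma \ref{sides} that $v$ does not lie on a path between two vertices of $M^0$. So $M^0$ is connected, and it is nonempty by \eqref{g0}. This proves the claim when $d=1$. Let $d\ge2$, and suppose that $v$ is the join of two vertices of $M$. They lie in distinct daughters $w,w'$ of $v$. By Lemma \ref{propagate}, the projections of $X_v$ from $p_w$ and from $p_{w'}$ both factor through $\phi_g$. Together they are generically injective, which contradicts $X_v\subseteq\Exc$. The claim follows.

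Define
\[\cU=\{S:g_0(S)=g_0(N)\},\qquad \cV=\{S:g_0(S)>0\}.\]
These families are upward closed, contain $N$, and contain no singletons. We have $\cU\subseteq\cV$, and by superadditivity each member of $\cU$ meets each member of $\cV$.

If $S\in\cU$ and $S\ne N$, then $M_{\tau_S}(g)$ contains $S$ but not $N$. Closure under joins gives $I\subseteq S$. If $i\neq j$ lie in $I$, closure under joins in a tree with vertex $\{i,j\}$ gives $\{i,j\}\in\cV$. So $(\cU,\cV,I)$ is admissible.

By \eqref{g0}, a vertex of $\tau$ belongs to $\cV$ exactly when it contains some vertex of $M^0$, and to $\cU$ exactly when it contains all of them. Since $M^0$ is connected, $M$ is the set \eqref{Mtriple}. Hence $Y_g=Y(\cU,\cV,I)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, parts \ref{factor} and \ref{bundles}]
Given two triples as in part \ref{order}, first remove the members of $\cU\setminus\cU'$ in order of increasing size. Next add those of $\cV'\setminus\cV$ in order of decreasing size. Finally add the elements of $I'\setminus I$. All intermediate triples are admissible, so part \ref{moves} applies.

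Let $d=2$. By Proposition \ref{relcone}, $Q_{ij}$ dominates no other model, and $Y(\cU,\cV,I)$ dominates $Q_{ij}$ exactly when $i,j\in I$. In that case $\cU\subseteq\cW\subseteq\cV$ for $\cW=\{S:i,j\in S\}$, so the morphism factors through $Y(\cW,\cW,\{i,j\})$. This variety is a $\bP^2$-bundle blown up along two disjoint sections. The two projections contract the line joining the sections in each fiber, and exhibit it as the blowup of $Q_{ij}$ along a section. This proves part \ref{factor}.

For $P(\cU)$ the set \eqref{Mtriple} is a single inner vertex $u$. So $P(\cU)$ is locally $P_u$, with a global $\cO(1)$ given by $L_{1_\cU}$. Every other model $Y(\cU,\cV,I)$ is a nontrivial iterated blowup of $P(\cU)$, and its Picard number is too large for a projective bundle over $T$. The fibers of $Q_{ij}$ are not projective spaces.
\end{proof}

\subsection{The shortest constructions}

\begin{theorem}\label{shortest}
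Put $h=\lceil n/2\rceil$. The least number of stages in a factorization of $\pi$ into blowups along smooth centers and a projective bundle is $h$ if $d\ge2$, and $h-1$ if $d=1$. It is attained by an $S_n$-equivariant factorization.
\end{theorem}

\begin{proof}
Suppose that $Y_{g_1},\dots,Y_{g_l}$ are blowups of one smooth model along disjoint smooth centers. The blowup along the union of the centers is their fiber product over that model. So it is $Y_g$ for $g=g_1+\dots+g_l$, and
\begin{equation}\label{union}
M_\tau(g)=M_\tau(g_1)\cup\dots\cup M_\tau(g_l).
\end{equation}

\emph{Existence.} Start from $P(\cU)$ with $\cU=\{S:|S|>h\}$. At stage $j=1,\dots,h-1$, add to $\cV$ all sets of size $h+1-j$, and remove from $\cU$ all sets $S\neq N$ of size $h+j$. Each of these moves is admissible by itself, because $(h+1-j)+(h+j)>n$.

The centers of these moves are disjoint. Indeed, near a given fiber two of them add distinct vertices $w_1,w_2$, adjacent to vertices $v_1,v_2\in M^0$. If $v_1=v_2$, the centers have disjoint images in $P_{v_1}$. Otherwise, by Lemma \ref{propagate}, the fiber of the first center maps into $Z_{v_2w}$ for a neighbor $w\in M^0$ of $v_2$. This is disjoint from $Z_{v_2w_2}$.

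By \eqref{union}, blowing up the union of the centers performs all of these moves. After $h-1$ stages we have $\cU=\{N\}$ and $\cV=\{S:|S|\ge2\}$. If $d=1$ we have reached $T^+$. If $d\ge2$ it remains to blow up the $n$ marked sections, which are now disjoint.

\emph{Minimality.} Consider any factorization, and discard the components of the centers which are divisors. Blowing up a single remaining component gives a smooth model and creates one exceptional divisor. By the proof of Theorem \ref{main}, part \ref{factor}, it is a single move. By \eqref{union}, a stage can thus enlarge $M_\tau^0$ only by vertices adjacent to it.

Take a tree whose inner vertices form a chain of $n-1$ sets. At the start $M^0_\tau$ is a single vertex, so at least $\lceil(n-2)/2\rceil=h-1$ stages are needed to exhaust the chain.

If $d\ge2$, consider the stage at which $I$ becomes $N$, and blow up only those components of its center which enlarge $I$. The resulting triple $(\cU,\cV,N)$ is admissible, so $\cU=\{N\}$ and $\cV=\{S:|S|\ge2\}$. Hence the chain was exhausted before this stage, and there are at least $h$ stages.
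\end{proof}

\subsection{Constructions starting from a product}

\begin{theorem}\label{keel}
A model of the form $T_{d,n}\times Z$, with $Z$ smooth, exists if and only if $d\le2$. The variety $T_{2,n}$ is obtained from $(\bP^1)^{2n-3}$ by a sequence of blowups along smooth centers.
\end{theorem}

\begin{proof}
For $d=1$, the screen for $\{1,2\}^+$ gives the model $T\times\bP^1$. For $d=2$ we have $Q_{12}$. The last assertion follows from Theorem \ref{main}, part \ref{factor}, by induction from $T_{2,2}=\bP^1$.

Let $d\ge3$, and suppose that $T\times Z$ is a smooth model. By Theorem \ref{main}, its general fiber $Z$ maps birationally to $\bP^d$. So $T\times\bP^d$ is a model, and equals some $P(\cU)$. We show that $P(\cU)$ is never trivial.

Locally, the affine coordinate on its fibers is $(x-x_i)/r_u$, where $u=u_\tau(\cU)$ and $i\in u$. Here $r_u$ is an equation of the sum of the divisors $T(S)$, $S\in\cU\setminus\{N\}$. Thus $P(\cU)$ is the projective completion of a torsor under $V\otimes\cO(\eta)$, where
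\[\eta=\eta_N-\sum_{S\in\cU\setminus\{N\}}[T(S)].\]
That is, $P(\cU)=\bP(\mathcal E)$ for an extension $\mathcal E$ of $\cO$ by $V\otimes\cO(\eta)$. By (F3), $\eta=\sum c_R\eta_R$ with $\sum_{R\subseteq S}c_R=1_\cU(S)$.

Choose a minimal $S\in\cU$, and a point of $T$ whose tree has $S$ as a vertex with two daughters $A,A'$. Moving the direction from $A$ to $A'$ along a line in $\bP(V)$ gives a curve in $T$. On this curve $\eta_R$ has degree $1$ if $\ov R=S$, and degree $0$ otherwise. So $\eta$ has degree $1_\cU(S)-1_\cU(A)-1_\cU(A')=1$, and $\mathcal E$ has degree $d$. If $\bP(\mathcal E)$ were trivial, this degree would be divisible by $d+1$.
\end{proof}

\section{Ample divisors and contractions}\label{amplesec}

We now consider contractions which need not be compatible with a forgetful map. In this section $d\ge2$.

\subsection{Positive divisor classes on $T_{d,n}$}

By (F4), a class on $T_{d,n}$ is uniquely of the form $D=\sum_{|S|\ge2}c_S\eta_S$. Giving $D$ is the same as giving its restriction
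\[\ov D=\sum_{|S|\ge3}c_S\eta_S\]
to $T_{1,n}=\M_{0,n+1}$, together with the $\binom n2$ integers $c_{ij}$.

\begin{theorem}\label{ample}
The class $D$ is nef, semiample or base point free if and only if $\ov D$ has the same property and all $c_{ij}\ge0$. It is ample or very ample if and only if $\ov D$ has the same property and all $c_{ij}>0$.
\end{theorem}

\begin{proof}
Each property passes to closed subvarieties. The number $c_{ij}$ is the degree of $D$ on a line along which only the screen for $\{i,j\}$ varies. This proves necessity.

For $0\ne\lambda\in V^*$, let $W_\lambda\subseteq T$ be the open set on which no screen with $|S|\ge3$ is killed by the map $V^S/V\to k^S/k$ induced by $\lambda$. Applying $\lambda$ to these screens defines, by (F1), a morphism
\[q_\lambda:W_\lambda\to T_{1,n},\qquad q_\lambda^*\eta_S=\eta_S\quad(|S|\ge3).\]
The sets $W_\lambda$ cover $T$, and $GL(V)$ permutes them transitively. The boundary divisors are $GL(V)$-invariant, so each of them meets $W_\lambda$. In $TH_{d,n}$, the complement of $W_\lambda$ is the locus where three of the $\lambda(x_i)$ agree. Hence $T\setminus W_\lambda$ has codimension at least two.

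It follows that the pullback under $q_\lambda$ of a section of $\ov D$ extends to a section of $D'=\sum_{|S|\ge3}c_S\eta_S$ on $T$. If $\ov D$ is base point free, these sections generate $D'$ on $W_\lambda$. Varying $\lambda$ shows that $D'$ is base point free. Then so is $D=D'+\sum c_{ij}\eta_{ij}$ when all $c_{ij}\ge0$.

Now let $\ov D$ be very ample and all $c_{ij}>0$. Let $U_\lambda$ be the open set on which $\lambda$ kills none of the screens for pairs. On $U_\lambda$, represent the screen for $\{i,j\}$ by $u_{ij}\in V$ with $\lambda(u_{ij})=1$, and put $u_{ii}=0$. Every screen $(x_j)_{j\in S}$ then satisfies
\[x_j-x_i=\lambda(x_j-x_i)\,u_{ij}\qquad(i,j\in S).\]
This shows that $U_\lambda\subseteq W_\lambda$. It also shows that the embedding (F1) of $U_\lambda$ factors through the morphism given by $q_\lambda$ and the $u_{ij}$. So the morphism
\[U_\lambda\to T_{1,n}\times\bP(V)^{\binom n2}\]
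is an immersion, and global sections of $D$ embed $U_\lambda$. Every subscheme of length two in $T$ lies in some $U_\lambda$. Hence $D$ is very ample.

The semiample and ample cases follow by taking multiples. Finally, suppose that $\ov D$ is nef and all $c_{ij}\ge0$. For an ample class $A$, the ample case shows that $mD+A$ is ample for every $m\ge0$. So $D$ is nef.
\end{proof}

\begin{corollary}\label{allcontr}
The contractions of $T_{d,n}$ are in bijection with the pairs consisting of a contraction of $\M_{0,n+1}$ and a simple graph on $N$. The contraction defined by a semiample class $D$ corresponds to the one defined by $\ov D$ and the graph of pairs with $c_{ij}>0$.
\end{corollary}

\begin{proof}
Combine Theorem \ref{ample} with Lemma \ref{app}(3).
\end{proof}

\begin{remark}
In characteristic zero and for $n\le6$, the one-dimensional boundary strata span the cone of curves of $\M_{0,n+1}$ \cite{KM}. In this range, therefore, $D$ is nef if and only if all $c_{ij}\ge0$ and
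\[\sum_{\substack{S\subseteq A_1\cup A_2\cup A_3\\ S\text{ meets each }A_l}}c_S\ \ge\ 0\]
for all disjoint nonempty $A_1,A_2,A_3\subseteq N$. By Theorem \ref{ample}, this description holds for a given $n$ and $k$ exactly when the F-conjecture holds for $\M_{0,n+1}$. Counterexamples to that conjecture have recently been announced \cite{F1,F2}.
\end{remark}

\subsection{The nef cone of the Fulton--MacPherson space}

Let $X\subseteq\bP^r$ be smooth and projective of dimension $d$, with hyperplane class $H$. Let $\mathrm{pr}_i:X[n]\to X$ be the projections, and let $X[n](S)$ be the boundary divisors. Put
\[\til\eta_S=\sum_{i\in S}\mathrm{pr}_i^*H-\sum_{R\supseteq S}\big[X[n](R)\big].\]
The second sum is the divisor defined by the inverse image of the ideal of the small diagonal of $X^S$ \cite[p.~203]{FM}. For $D=\sum c_S\eta_S$ put $\til D=\sum c_S\til\eta_S$. The fiber of $X[n]\to X^n$ over a point of the small diagonal is $T_{d,n}$, and $\til D$ restricts to $D$ on it.

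\begin{theorem}\label{fm}
Let $E=\til D+\sum_i\mathrm{pr}_i^*A_i$, with $A_i\in\Pic X$.
\begin{enumerate}
\item If $D,A_1,\dots,A_n$ are all nef, all semiample or all base point free, then so is $E$.
\item Suppose that the closed cone of curves of $X$ is spanned by lines. Then every class on $X[n]$ is uniquely of this form, and $E$ is nef if and only if $D,A_1,\dots,A_n$ are nef.
\end{enumerate}
\end{theorem}

\begin{proof}
The embedding $X[n]\subseteq\bP^r[n]$ preserves the classes $\til\eta_S$, because the ideals of the diagonals of $\bP^r$ restrict to those of $X$. Let $\lambda$ be the equation of a hyperplane $\Lambda\subset\bP^r$. Let $W_\Lambda\subset\bP^r[n]$ be the open set where at most one of the points $y_1,\dots,y_n$ lies on $\Lambda$. Its complement contains no boundary divisor, and has codimension two away from the boundary. So it has codimension at least two.

On $W_\Lambda$, the coordinates of the multilinear maps
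\[\big(\lambda(y_j)y_i-\lambda(y_i)y_j\big)\prod_{l\in S\setminus\{i,j\}}\lambda(y_l),\qquad i\ne j\in S,\]
generate $\cO(\til\eta_S)$. Indeed, where no $y_l$ with $l\in S$ lies on $\Lambda$, they are the differences of the affine coordinates up to a common unit. Where exactly one does, they do not all vanish. These sections define the screens of the configuration in $\bP^r\setminus\Lambda$. They therefore give a morphism
\[q_\Lambda:W_\Lambda\to T_{r,n},\qquad q_\Lambda^*\eta_S=\til\eta_S .\]

If $D$ is base point free on $T_{d,n}$, then by Theorem \ref{ample} so is the class with the same coefficients on $T_{r,n}$. Its sections pull back to $W_\Lambda$ and extend to $\bP^r[n]$. The sets $W_\Lambda$ cover $\bP^r[n]$, so $\til D$ is base point free. The rest of (1) follows by taking multiples and limits.

Assume the hypothesis of (2). The Albanese map of $X$ contracts all lines, hence all curves, so the Albanese variety is trivial. Therefore $\Pic X^n=(\Pic X)^n$. The $X[n](S)$ are the exceptional divisors of $X[n]\to X^n$, and the first assertion follows.

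Suppose that $E$ is nef. Then so is its restriction $D$ to $T_{d,n}$. Fix an index $i$, a line $\ell\subseteq X$, a point $o\in\ell$, and a point of $X[N\setminus\{i\}]$ lying over $(o,\dots,o)$. Letting $y_i$ move in $\ell\setminus\{o\}$ and taking the closure gives a curve $C\subset X[n]$.

If $o\notin\Lambda$, then $C\subset W_\Lambda$, and $q_\Lambda$ is constant on $C$. To see this, note that the screens not involving $i$ are fixed, while each screen involving $i$ consists of two clusters separated in the direction of $\ell$. Thus $\til D\cdot C=0$, and $A_i\cdot\ell=E\cdot C\ge0$. So $A_i$ is nef. The converse is part (1).
\end{proof}

\section{Appendix}

\subsection{General facts on contractions}

\begin{lemma}\label{app}
Let $\phi:X\to Y$ be a contraction.
\begin{enumerate}
\item A morphism from $X$ to a projective variety factors through $\phi$ if and only if it contracts every curve contracted by $\phi$.
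\item If $\phi$ is birational, its exceptional locus is the union of the contracted curves. If moreover $Y$ is smooth, every component of this locus is a divisor.
\item Two semiample classes $D,D'$ on $X$ define the same contraction if and only if $mD-D'$ and $mD'-D$ are semiample for all large $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the rigidity lemma. Part (2) combines Zariski's main theorem with van der Waerden's purity theorem. See \cite[1.14, 1.15 and 1.40]{Deb}.

For (3), if the contractions agree, then multiples of $D$ and $D'$ are pulled back from ample classes on the same variety, and the condition follows. Conversely, the condition implies that $D$ and $D'$ have degree zero on the same curves, and (1) applies.
\end{proof}

\end{document}
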